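# The complexity of the core model: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Mitchell's theorem that "$(\omega,E)$ is isomorphic to an initial segment of $K$" need not be $\Sigma^1_4$, and that "$(\omega,E)$ is isomorphic to a member of $K$" need not be a Boolean combination of $\Sigma^1_4$ statements. The hypotheses are unchanged. The $\Sigma^1_3$ absoluteness theorem for the core model is replaced by a short argument with $\Sigma^1_1$ absoluteness.

&nbsp;

We are concerned with how hard it is to recognize a countable piece of the core model $K$ from a real coding it.

**Definition 1.** A relation $E\subset\omega^2$ *codes* the transitive set $x$ if $(\omega,E)\cong(x,\in)$. A formula *expresses* a property of countable transitive sets if it holds of exactly the codes of the sets with that property. Formulas have no parameters unless we say otherwise.

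Write $K=L[\mathcal E]$; its initial segments are the sets $J_\alpha[\mathcal E]$. Mitchell [7] showed that "$x$ is an initial segment of $K$" is $\Pi^1_4$ and that "$x\in K$" is $\Delta^1_5$. His main result, Theorem 4 below, gives the matching lower bounds.

We need only the following basic facts about $K$ (see [8], [10]). They also underlie the reduction to $V=K$ with which Mitchell's proof begins.

**Proposition 2.** *Assume that no inner model satisfies $\exists\mu\;o(\mu)=\mu^{++}$.*

1. *$\mathcal E$ is definable without parameters, and its definition gives the same sequence in $K$ and in every set generic extension.*
2. *$K$ satisfies ZFC and GCH, and $H_\theta^K=J_\theta[\mathcal E]$ for each uncountable cardinal $\theta$ of $K$.*
3. *Every measurable cardinal is measurable in $K$. If $A\in K$ is a set of ordinals and $A^\sharp$ exists, then $A^\sharp\in K$.*

The proof in [7] rests on a deep theorem from [6]: if every real has a sharp and there is no inner model as above, then any model whose core model is an iterate of $K$ is $\Sigma^1_3$ correct. We do not use that theorem. Lemma 3 takes its place, and involves no core model theory.

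The plan of comparing a collapse extension with the collapse extension of an ultrapower is Mitchell's, as is the use of a Cohen real to select measures. The device of searching for a countable hull of a sharp together with a generic filter comes from Caicedo and Schindler's proof [1, Theorem 3] of the Martin–Solovay generic absoluteness theorem [5]. A related correctness argument, using the Martin–Solovay tree, is due to Magidor; see [9, Lemma 7.10]. The observation added here is that an elementary embedding itself supplies the required hull. We also shorten the second half of Mitchell's argument: one set and one chain of models defeat all Boolean combinations at once, and no measure is used twice.

Models are models of ZFC. As usual, we speak as though they were transitive and generic filters over them existed.

We recall the facts about sharps that we need (cf. [2, §9]). Suppose that $\lambda$ is an infinite ordinal, $A\subset\lambda$, and $A^\sharp$ exists. Let $I$ be the closed unbounded class of Silver indiscernibles for $L[A]$ above $\lambda$. If $c\in I$, then $L_c[A]\prec L[A]$, and the members of $I$ above $c$ are indiscernible for formulas with parameters in $L_c[A]$. Let $c_0<c_1<\cdots$ be the first $\omega$ members of $I$, let $\delta$ be their supremum, and put
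$$Q(A)=(L_\delta[A],\in,A,\lambda,c_0,c_1,\dots).$$
This structure has cardinality $|\lambda|$, and by elementarity it contains every subset of $\lambda^{<\omega}$ in $L[A]$. The statement "every subset of $\lambda$ has a sharp" depends only on $|\lambda|$ and is preserved by Cohen forcing.

**Lemma 3.** *Suppose that in $M$ every subset of $\lambda$ has a sharp, and that $j:M\to M'$ is an elementary embedding into an inner model, definable in $M$, with $j(\lambda)=\lambda$. Let $G$ be generic over $M$ for $\mathbb P=\operatorname{Col}(\omega,\lambda)$. Then:*

1. *$M'[G]$ and $M[G]$ satisfy the same sentences.*
2. *$M'[G]$ is $\Sigma^1_3$ correct in $M[G]$. Hence every $\Sigma^1_4$ statement about a real of $M'[G]$ which holds in $M'[G]$ holds in $M[G]$.*

*Proof.* Since $M'\subset M$, the filter $G$ is generic over $M'$. Clause (1) follows because $\mathbb P$ is homogeneous and $j(\mathbb P)=\mathbb P$.

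For clause (2), recall that $\Sigma^1_3$ statements pass upward from inner models, by Shoenfield's theorem. So suppose that $r\in M'[G]$ is a real, $\theta$ is $\Sigma^1_3$, and $M[G]\models\theta(r)$. We must show that $M'[G]\models\theta(r)$.

Choose $A\subset\lambda$ in $M$ coding names for $r$ and for a witness to $\theta(r)$, and let $Q=Q(A)$. Both reals lie in $Q[G]$, and $\Pi^1_2$ statements pass down to transitive models, so $Q[G]\models\theta(r)$. Let $\dot r\in Q$ be a name for $r$. Put $B=j(A)$ and $R=j(Q)$. Then $R$ is $Q(B)$ as computed in $M'$, so $R$ is countable in $M'[G]$. Consider the following statement, in which forcing is computed in $R$.

> $(*)$ There are $X\prec R$, a name $\tau\in X$, and a filter $g$ on $\mathbb P\cap X$ meeting every dense subset of $\mathbb P$ that belongs to $X$, such that $r=\{n:\exists p\in g\;\,p\Vdash\check n\in\tau\}$ and some $p\in g$ forces $\theta(\tau)$.

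It is true in $M[G]$: take $X=j[Q]$, $\tau=j(\dot r)$ and $g=j[G]$. It is $\Sigma^1_1$ in $r$ and a real of $M'[G]$ coding $R$ with its satisfaction relation. Therefore it is true in $M'[G]$.

Work in $M'[G]$, fix witnesses $X,\tau,g$, and let $I$, $c_n$ and $\delta$ now refer to $B$. Let $Y$ be the Skolem hull of $X\cup(I\setminus\delta)$ in $L[B]$. We claim that $Y\cap R=X$. Suppose that $z=t(u,i_1,\dots,i_k)\in R$, where $t$ is a Skolem term, $u\in X$, and $i_1<\dots<i_k$ are in $I\setminus\delta$. Choose $m$ with $u,z\in L_{c_m}[B]$. By indiscernibility $z=t(u,c_{m+1},\dots,c_{m+k})$, and this is in $X$.

Thus every element or subset of $\mathbb P$ which belongs to $Y$ already belongs to $X$. Let $\pi:Y\to N$ be the transitive collapse. Then $N$ is a proper class inner model, $\pi[g]$ is generic over $N$, and $\pi(\tau)$ is a name for $r$. By $(*)$ and elementarity, $N[\pi[g]]\models\theta(r)$. Shoenfield's theorem now gives $\theta(r)$ in $M'[G]$. ∎

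**Theorem 4** (Mitchell).

1. *If some model has a measurable cardinal $\kappa$ and a sharp for every subset of $\kappa^+$, then there is a model in which no $\Sigma^1_4$ formula expresses "$x$ is an initial segment of $K$".*
2. *If some model has infinitely many measurable cardinals below $\lambda$ and a sharp for every subset of $\lambda$, then there is a model in which no Boolean combination of $\Sigma^1_4$ formulas expresses "$x\in K$".*

*Proof.* In either case we may assume that the given model contains no transitive set model of the hypothesis, since otherwise we can pass to one of least height. It then has no inner model with $o(\mu)=\mu^{++}$, because the $V_\mu$ of such an inner model would satisfy both hypotheses. By Proposition 2 the hypothesis passes to $K$. So we may start from a model of $V=K$.

For clause (1), call this model $M$. Let $U$ be a normal measure on $\kappa$, and let $j:M\to M'$ be its ultrapower embedding. By Proposition 2(2), $j$ maps $\kappa^{++}$ into itself, and $U\in J_\alpha[\mathcal E]$ for some $\alpha$ with $\kappa^+\le\alpha<\kappa^{++}$. Put $\lambda=\sup_n j^n(\alpha)$. Then $j(\lambda)=\lambda$ and $|\lambda|=\kappa^+$, so Lemma 3 applies. Our model is $M[G]$, where $G$ is $\operatorname{Col}(\omega,\lambda)$-generic.

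Suppose that a $\Sigma^1_4$ formula $\phi$ expresses "$x$ is an initial segment of $K$" in $M[G]$. By Lemma 3(1) it does so in $M'[G]$, whose core model is $M'=L[j(\mathcal E)]$. The set $x=J_\lambda[j(\mathcal E)]$ has a code $E$ in $M'[G]$, and $\phi(E)$ holds there. By Lemma 3(2), $\phi(E)$ holds in $M[G]$. Thus $x$ is an initial segment of $M$, and comparing heights gives $x=J_\lambda[\mathcal E]$. But then $U\in x\subset M'$, whereas a measure never belongs to its own ultrapower. This proves clause (1).

&nbsp;

For clause (2), let $(\kappa_n:n\in\omega)$ list the first $\omega$ measurable cardinals of $K$. We may take $\lambda$ to be their supremum. Choose in $K$ a sequence of normal measures on them, and let $M=K[a]$, where $a$ is a Cohen real. The chosen measures generate measures $U_n$ in $M$ by [4], and every subset of $\lambda$ has a sharp in $M$.

Working in $M$, we form for each $b\subset\omega$ the iterated ultrapower which uses $U_n$ once for each $n\in b$. This construction is standard [3], but we include the details. A *box* is a product $\prod_nA_n$ with $A_n\in U_n$ for all $n$. Let $F_b$ be the class of functions on $\prod_n\kappa_n$ which depend on only finitely many coordinates, all in $b$.

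> $(\dagger)$ If $f\in F_b$ takes fewer than $\kappa_n$ values, then $f$ agrees on a box with a member of $F_{b\cap n}$.

Indeed, suppose that the last coordinate on which $f$ depends is $m\ge n$. Since $\kappa_m$ is inaccessible, fixing that coordinate yields fewer than $\kappa_m$ different functions. One of them therefore arises on a set in $U_m$. Replace $f$ by that function and repeat.

The case $n=0$ shows that a condition on finitely many coordinates either holds on a box or fails on a box. So $F_b$, taken modulo agreement on a box, is an ultrapower satisfying Łoś's theorem. It is well founded, since countably many boxes have a common point. Let $j_b:M\to M_b$ be the embedding into its transitive collapse. The model $M_b$ has the same reals as $M$, and $j_b$ fixes them. We need two further properties.

(a) *$j_b(\lambda)=\lambda$, and $j_b(\kappa_n)=\kappa_n$ if and only if $n\notin b$.*

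By $(\dagger)$, the ordinals below $j_b(\kappa_n)$ are represented by $\kappa_n$-valued members of $F_{b\cap(n+1)}$. Counting these gives $j_b(\kappa_n)<\kappa_{n+1}$, so $j_b(\lambda)=\sup_nj_b(\kappa_n)=\lambda$. If $n\notin b$, each such function is bounded in $\kappa_n$, and so has fewer than $\kappa_n$ predecessors by $(\dagger)$. Hence $j_b(\kappa_n)=\kappa_n$. If $n\in b$, the $n$th coordinate function exceeds every constant below $\kappa_n$ on a box, so $j_b(\kappa_n)>\kappa_n$.

(b) *If $b\cap c=\emptyset$, then the ultrapower $(M_b)_c$, formed in $M_b$ from the measures $j_b(U_n)$, is $M_{b\cup c}$. Its embedding, composed with $j_b$, is $j_{b\cup c}$.*

An element of $(M_b)_c$ is represented by a function $p\mapsto f_p$ in $F_b$ whose values lie in $F_t$ for a fixed finite $t\subset c$. Associate to it the function $p\mapsto f_p(p)$. This lies in $F_{b\cup c}$, and every member of $F_{b\cup c}$ arises in this way. The truth of $f_p(q)\in f'_p(q)$ depends on finitely many coordinates of $p$ in $b$ and of $q$ in $c$. As $b$ and $c$ are disjoint, there is a box on which, for all $p$ and $q$, it has one truth value, which is then also that of $f_p(p)\in f'_p(p)$. The same goes for equality. So the association is an isomorphism, and it sends constants to constants.

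Now put $s=\{j_\omega(\kappa_n):n\in\omega\}$ and $x=\lambda\cup\{s\}$. This is a transitive set in $M_\omega$. We claim that
$$x\in K^{M_b}\iff b\in K.\tag{$**$}$$
Note first that $b\in K$ if and only if $b=j_b(b)\in K^{M_b}$.

Suppose that $b\in K$. For every $c\subset\omega$ in $K$, the set of ordinals $\{j_c(\kappa_n):n\in\omega\}$ is definable in $M$ from parameters in $K$. It therefore belongs to $K$, by the homogeneity of Cohen forcing. Transfer this statement to $M_b$ by $j_b$, and take $c=\omega\setminus b$. By (b) the resulting set is $s$, so $x\in K^{M_b}$.

Conversely, (b) together with (a), applied in $M_b$ to $\omega\setminus b$, gives
$$b=\{n:j_b(\kappa_n)=j_\omega(\kappa_n)\}.$$
The sequence $(j_b(\kappa_n):n\in\omega)$ belongs to $K^{M_b}$. So if $x\in K^{M_b}$, then $b\in K^{M_b}$. This proves $(**)$.

Next choose $\emptyset=b_0\subset b_1\subset\cdots\subset\omega$ in $M$ so that $b_k\in K$ exactly when $k$ is even. To do this, partition $\omega$ in $K$ into infinite sets $d_0,d_1,\dots$. Let $b_{2k}=\bigcup_{i<k}d_i$, and obtain $b_{2k+1}$ from $b_{2k}$ by adding a copy of $a$ inside $d_k$.

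Let $G$ be $\operatorname{Col}(\omega,\lambda)$-generic over $M$, and put $W_k=M_{b_k}[G]$. Our model is $W_0=M[G]$. By (b),
$$W_0\supset W_1\supset W_2\supset\cdots\supset M_\omega[G].$$
By (a) and (b), Lemma 3 applies to each pair $M_{b_k}$, $M_{b_{k+1}}$. Fix a code $E\in M_\omega[G]$ for $x$.

A $\Sigma^1_4$ statement about $E$ which holds in $W_{k+1}$ holds in $W_k$, by Lemma 3(2). Its truth value in $W_k$ is therefore eventually constant, and the same follows for any Boolean combination $\phi(E)$ of such statements. But if $\phi$ expressed "$x\in K$" in $W_0$, it would do so in every $W_k$, by Lemma 3(1). Since $K^{W_k}=K^{M_{b_k}}$, $(**)$ would then make $\phi(E)$ true in $W_k$ exactly for even $k$. This contradiction proves clause (2). ∎

Mitchell also states a boldface version of the theorem. It follows from the same lemma.

**Theorem 5** (Mitchell). *If some model has an inaccessible limit of measurable cardinals, then there is a model in which both conclusions of Theorem 4 hold even for formulas with real parameters.*

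*Proof.* As before, start from a model of $V=K$ with such a cardinal $\eta$. Our model is its extension $K[H]$ by $\operatorname{Col}(\omega,{<}\eta)$. Given a real parameter $z$, choose $\alpha<\eta$ so that $M=K[H{\restriction}\alpha]$ contains $z$ and a real $a\notin K$. Write $K[H]=M[G]$, with $G$ generic over $M$ for $\operatorname{Col}(\omega,{<}\eta)$.

Form the embeddings used in Theorem 4 from measures of $K$ on cardinals between $\alpha$ and $\eta$, extended to $M$ by [4]. Each such embedding $j:M\to M'$ fixes $z$, $\eta$, and unboundedly many $\nu<\eta$. We check that Lemma 3 remains true for $M'[G]$ and $M[G]$.

Clause (1) holds with $z$ as a parameter, by the same proof. For clause (2), a real of $M'[G]$ and a witness in $M[G]$ lie in $M'[G{\restriction}(\nu+1)]$ and $M[G{\restriction}(\nu+1)]$ respectively, for some infinite fixed point $\nu<\eta$. The forcing involved is equivalent in $M'$ to $\operatorname{Col}(\omega,\nu)$. Subsets of $\nu$ have sharps, since there is a measurable cardinal above $\nu$. So Lemma 3 makes the $\Sigma^1_3$ statement true in $M'[G{\restriction}(\nu+1)]$, and hence in $M'[G]$.

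Both arguments for Theorem 4 now apply to formulas with parameter $z$. In the first, $j$ extends the ultrapower embedding of $K$ by $U$, so $U\notin K^{M'}$, and this gives the contradiction. In the second, the homogeneous forcing $\operatorname{Col}(\omega,{<}\alpha)$ takes the place of Cohen forcing. ∎

## References

[1] A. E. Caicedo and R. Schindler, *Projective well-orderings of the reals*, Arch. Math. Logic 45 (2006).

[2] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[3] K. Kunen, *Some applications of iterated ultrapowers in set theory*, Ann. Math. Logic 1 (1970).

[4] A. Lévy and R. M. Solovay, *Measurable cardinals and the continuum hypothesis*, Israel J. Math. 5 (1967).

[5] D. A. Martin and R. M. Solovay, *A basis theorem for $\Sigma^1_3$ sets of reals*, Ann. of Math. 89 (1969).

[6] W. J. Mitchell, *$\Sigma^1_3$-absoluteness for sequences of measures*, in Set Theory of the Continuum, MSRI Publ. 26, Springer, 1992.

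[7] W. J. Mitchell, *The complexity of the core model*, arXiv:math/9210202 (1992).

[8] W. J. Mitchell, *The covering lemma*, in Handbook of Set Theory, Springer, 2010.

[9] J. R. Steel, *The Core Model Iterability Problem*, Lecture Notes in Logic 8, Springer, 1996.

[10] M. Zeman, *Inner Models and Large Cardinals*, de Gruyter, 2002.
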